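\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\mm}{\mathsf m}
\newcommand{\vv}{\mathsf v}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The lower tail of the giant component in hypercube percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bond percolation on the hypercube $\{0,1\}^m$ at $p=p_c(1+\eps)$, where $V=2^m$ and $V^{-1/3}\ll\eps\ll1$. Van der Hofstad and Nachmias proved that the largest component $\C_1$ has $(2+o(1))\eps V$ vertices with high probability. We show that if $m\eps\to\kappa\in[0,\infty]$ and $0<a<2$, then
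$$\prob(|\C_1|\le a\eps V)=\exp\big(-(\Phi_\kappa(a)+o(1))\,\eps^3V\big),$$
where $\Phi_\kappa$ is given by a variational formula. The rate is positive exactly when $\kappa<\infty$. It equals the rate for the Erd\H{o}s--R\'enyi random graph when $\kappa$ is below a positive constant, and is of order $1/\kappa$ when $\kappa$ is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bond percolation on the hypercube $Q=\{0,1\}^m$ keeps each edge independently with probability $p$. Write $V=2^m$, let $\C(x)$ be the component of $x$, and let $\C_1$ be the largest component. Following Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{B1,B2,B3}, we define $p_c$ by $\E_{p_c}|\C(0)|=\lambda V^{1/3}$, where $\lambda$ is a small fixed constant. Throughout the paper,
$$p=p_c(1+\eps),\qquad \eps=\eps_m\to0,\qquad \eps^3V\to\infty .$$
Van der Hofstad and Nachmias \cite[Theorem 1.1]{HN} proved that
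\begin{equation}\label{lln}
|\C_1|=(2+o(1))\,\eps V
\end{equation}
with high probability (whp). The hard part of \eqref{lln} is the lower bound. Its proof rests on second moment estimates, and gives no exponential bound on the probability that the giant is too small.

In this paper we find the exponential rate of that probability. There are two obstacles. The value of $p_c$ is known only up to an error that can be far larger than $p-p_c$, so the usual exploration process has an unknown drift. In addition, an exponentially unlikely configuration need not look the same in different parts of the cube. The second obstacle affects the answer, which is an optimization over density profiles.

For a function $f$ on a cube $\{0,1\}^j$, write $\av f$ for its average and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$.

\begin{definition}[The rate function]\label{def}
Let $a>0$ and $\kappa\in(0,\infty)$. An \emph{$a$-cover} is a finite sequence $\sigma_1,\dots,\sigma_n$ of strictly positive functions on some cube $\{0,1\}^j$, $j\ge0$, such that $\av{\sigma_i}<a$ for each $i$ and $\sigma_1+\dots+\sigma_n\ge1$ everywhere. Put $\rho_i=\sigma_1+\dots+\sigma_i$ and
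\begin{equation}\label{bdef}
b_i=\kappa^{-1}\Delta\sigma_i+\sigma_i\big(1-\rho_{i-1}-\tfrac12\sigma_i\big).
\end{equation}
The \emph{cost} of the cover is $\frac12\sum_i\av{(b_i)_+^2/\sigma_i}$, and $\Phi_\kappa(a)$ is the infimum of the costs of all $a$-covers. For $\kappa=0$ we allow only constant functions and omit the term $\kappa^{-1}\Delta\sigma_i$. Finally, $\Phi_\infty(a)=0$.
\end{definition}

\begin{theorem}[Lower tail of the giant]\label{main}
If $m\eps\to\kappa\in[0,\infty]$, then for every $a\in(0,2)$,
$$\lim_{m\to\infty}\frac1{\eps^3V}\log\prob_p\big(|\C_1|\le a\eps V\big)=-\Phi_\kappa(a).$$
\end{theorem}

\begin{theorem}[A transition in the rate]\label{rate}
Let $a\in(0,2)$.
\begin{enumerate}
\item[(a)] $\displaystyle\Phi_0(a)=\frac a2\sum_{i\ge1}\big(1-(i-\tfrac12)a\big)_+^2$. In particular, $\Phi_0(a)=a(2-a)^2/8$ for $a\ge\frac23$.
\item[(b)] There is an absolute constant $\kappa_0>0$ such that $\Phi_\kappa(a)=\Phi_0(a)$ for all $\kappa\le\kappa_0$.
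\item[(c)] There are constants $c_a,C_a>0$ such that $c_a/(1+\kappa)\le\Phi_\kappa(a)\le C_a/(1+\kappa)$ for all $\kappa$.
\end{enumerate}
\end{theorem}

The case $\kappa=\infty$ of Theorem \ref{main} follows from a more precise bound.

\begin{theorem}[Cutting the cube]\label{cut}
For every $a>0$ there is a constant $C_a$ such that, if $m\eps\ge C_a$, then $\prob_p(|\C_1|\le a\eps V)\ge\exp(-C_a\eps^2V/m)$ for all large $m$.
\end{theorem}

Thus the lower bound in \eqref{lln} fails with probability $e^{-\Theta(\eps^3V)}$ if and only if $\eps=O(1/m)$. In that range we obtain the exact constant in the exponent, all the way down to the critical window. The proof does not use \eqref{lln}. For $\eps\gg1/m$ we show that the rate at speed $\eps^3V$ is zero, but we do not prove an upper bound matching Theorem \ref{cut}.

\subsection{The Erd\H{o}s and R\'enyi random graph}
O'Connell \cite{OC} proved a large deviation principle for the largest component of $G(n,c/n)$ with $c$ fixed. Puhalskii \cite{Pu} treated the near-critical case; see also \cite{ABP}. For $G(n,(1+\eps)/n)$, his result gives the rate $\Phi_0$ at speed $\eps^3n$. The cheapest way to avoid a large giant there is to form one or more components of the largest permitted size. By Theorem \ref{rate}, the hypercube has exactly the same rate when $\eps\le\kappa_0/m$. When $m\eps$ is large, it is cheaper to place these components in different parts of the cube. Density profiles also appear in the large deviation principle of Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} for inhomogeneous random graphs with a fixed kernel.

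\subsection{Earlier work on the hypercube}
The giant component was found by Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and studied closer to $p_c$ in \cite{BKL,B3,HN}. Hulshof and Nachmias \cite{HuN} analysed the slightly subcritical phase. Blanc-Renaudie, Broutin and Nachmias \cite{BBN} found the scaling limit inside the window.

The closest result to ours is due to Anastos, Diskin, Lichev and Zhukovskii \cite[Theorem 2]{ADLZ}. For $p=c/m$ with $c>1$ fixed, they determined the logarithm of the lower tail up to a constant factor. It is of order $V/m$ for macroscopic deviations, and is attained by cutting off a subcube. Theorem \ref{cut} is a near-critical version of that construction.

Several of our ideas have earlier sources. We build components out of slightly subcritical clusters, as in \cite{BBN}. The green vertices are those of Aizenman and Barsky \cite{AB}, and Lemma \ref{remove} adapts the triangle argument of Aizenman and Newman \cite{AN}. Splitting trees in order to apply the BK inequality, as in Lemma \ref{expmom}, is a device used by Hutchcroft \cite{Hut}. The overall scheme is that of Kipnis, Olla and Varadhan \cite{KOV} for particle systems: a replacement estimate, an exponential martingale and a change of measure.

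\subsection{Organization}
Section \ref{overview} fixes notation and sketches the proof. Section \ref{regular} shows that unions of large clusters cannot concentrate on small parts of the cube. In Section \ref{explore} we compute the drift of an exploration process. The three theorems are proved in Section \ref{proofs}, and Section \ref{open} lists open problems.

\section{Overview of the proof}\label{overview}

\subsection{Notation and tools}
Norms and inner products $\av{f,g}=\av{fg}$ refer to the uniform probability measure. A function on $\{0,1\}^j$ is also viewed as a function of the first $j$ coordinates of $Q$. For $A\subset Q$ we write
$$g(A)=\sum_{x\in A}g(x),\qquad \mu_A=\eps^{-1}\one_A .$$
Kernels act by $Pg(x)=\sum_yP(x,y)g(y)$. For $S\subset\{1,\dots,m\}$, let $\hat g(S)$ be the Fourier--Walsh coefficient of $g$, and let $\hat P(S)$ be the eigenvalue of a translation invariant kernel $P$. The simple random walk kernel $D=\Id+\Delta/m$ has $\hat D(S)=1-2|S|/m$.

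We use the Poincar\'e inequality, Bonami's inequality, and the dual form of Gross's logarithmic Sobolev inequality (see \cite{OD}):
\begin{equation}\label{cube}
-\av{f,\Delta f}\ge2\Var f,\qquad \sum_S2^{-|S|}\hat f(S)^2\le\|f\|_{3/2}^2,\qquad \av{f,(\Delta+w)f}\le\|f\|_2^2\log\av{e^w}.
\end{equation}
Summation by parts shows that $\av{\phi(f),\Delta f}\ge0$ when $\phi$ is non-increasing. Together with the Poincar\'e inequality, it also shows that for a constant $t$,
\begin{equation}\label{flux}
\av{(t-f)_+,\Delta f}\ge2\Var(f\wedge t).
\end{equation}
H\"older's inequality gives $\|f\|_2^2\le\|f\|_1^{1/3}\|f\|_{5/2}^{5/3}$ and $\|f\|_{3/2}^2\le\|f\|_1^{2/3}\|f\|_2^{4/3}$.

We use the Harris and BK inequalities \cite{Gr}. With $\tau(x,y)=\prob(x\lr y)$, the latter implies the tree-graph bound $\prob(x\lr y,x\lr z)\le\sum_w\tau(x,w)\tau(w,y)\tau(w,z)$. We need only the following facts about hypercube percolation.

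\begin{theorem}[\cite{B1,B2}]\label{input}
We have $mp_c\to1$, and the following hold.
\begin{enumerate}
\item[(a)] Let $V^{-1/3}\ll\eta\ll1$, and let $\tau$ be the two-point function at $p_c(1-\eta)$. Then $\sum_{x,y}\tau(0,x)\tau(x,y)\tau(y,0)=1+o(1)$ and, uniformly in $S$,
$$\hat\tau(S)=\frac{1+o(1)}{\eta+2|S|/m}.$$
\item[(b)] At $p=p_c(1+\eps)$ we have $\E\big[1-(1-\gamma)^{|\C(0)|}\big]\le C(\eps+\sqrt\gamma)$ for all $\gamma\in[0,1]$.
\end{enumerate}
\end{theorem}

Part (a) combines Theorems 1.3, 1.5 and 6.1 of \cite{B2}. The relative error in the last of these is $O(\lambda^3+1/m)$. It is $o(1)$ here, because $p_c(1-\eta)$ eventually lies below the threshold defined by any fixed $\lambda$. For part (b) see \cite[Section 5]{B1} or \cite[Appendix A]{HN}. Taking $\gamma=1/k$ gives
\begin{equation}\label{tail}
\prob_p(|\C(0)|\ge k)\le Ck^{-1/2}\qquad(1\le k\le\eps^{-2}).
\end{equation}

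Except in Lemma \ref{expmom} and Section \ref{cutproof}, we assume that $\kappa_m:=m\eps\to\kappa<\infty$. Let $K$ be a large constant. From now on $\tau$ is the two-point function at
$$p_s=p_c(1-K\eps),$$
and $\chi=\sum_y\tau(0,y)$. Define the symmetric Markov kernels
$$T=\tau/\chi,\qquad R=\big(\Id-\Delta/(K\kappa_m)\big)^{-1}.$$
By Theorem \ref{input}(a),
\begin{equation}\label{TR}
K\eps\chi\to1,\qquad \hat T=(1+o(1))\hat R,\qquad \hat R(S)=\Big(1+\frac{2|S|}{K\kappa_m}\Big)^{-1}.
\end{equation}
Since $(1-\hat D)\hat R\le K\eps$, the kernels $T$, $DT$ and $R$ differ by $o(1)$ in $L^2$ operator norm.

We measure densities by averaging over subcubes. For a set $I$ of coordinates, let $E_I$ average over the coordinates in $I$. A function is \emph{$I$-measurable} if it does not depend on these coordinates. The subcubes over which $E_I$ averages are the \emph{$I$-blocks}.
\begin{itemize}
\item If $\kappa>0$, we fix integers $j\ge0$ and $\nu\ge1$. We let $\I$ be a family of $\nu$ disjoint subsets of $\{j+1,\dots,m\}$, each of size $\lfloor m/2\nu\rfloor$.
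\item If $\kappa=0$, we take $j=0$, and let $\I$ consist of the single set $\{1,\dots,m\}$. Then $I$-measurable functions are constant, and $\kappa^{-1}\Delta$ is read as $0$.
\end{itemize}
In both cases the number of $I$-blocks is $o(\eps^3V)$.

The symbol $o(1)$ refers to $m\to\infty$ with all other parameters fixed, and all statements are for large $m$. Constants $C$ never depend on $m$, $K$ or $\nu$. We write $\xi$ for any deterministic quantity $\xi\ge0$ with
$$\lim_{K\to\infty}\ \limsup_{\nu\to\infty}\ \limsup_{m\to\infty}\ \xi=0 .$$

\subsection{Sketch of the proof of Theorem \ref{main}}
Suppose that we explore a union of clusters of local density $\eps\sigma$, having already removed a set of local density $\eps\rho$. Each vertex produces about $1+\eps$ children, located at random neighbors. On average over the exploration, a fraction $\eps(\rho+\sigma/2)$ of them have been found before. The expected excess of children over explored vertices therefore has density $\eps^2b$, with $b$ as in \eqref{bdef}. For the exploration to end, a fluctuation must cancel the positive part of this excess. The variance is $\eps\sigma$ per site, so the cost is $\eps^3b_+^2/2\sigma$ per site. The condition $\rho_n\ge1$ says that what remains is not supercritical.

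To make this rigorous, each step of our exploration adds whole $p_s$-clusters. The drift of a step is then needed only up to an error much smaller than $1/K$, rather than $\eps$, and Theorem \ref{input} provides this. The main task is to express the loss caused by the explored set through block densities, outside an event of probability $e^{-H\eps^3V}$ with $H$ arbitrary. This is Proposition \ref{drift}.

\section{Regular sets}\label{regular}

\subsection{An exponential moment}
Let $L\ge1$ be a constant, and color each vertex \emph{green} independently with probability $L\eps^2$. Let $Z_L$ be the union of the $p$-clusters that contain a green vertex.

\begin{lemma}\label{expmom}
There is $C=C(L)$ such that for all $g\colon Q\to[0,1]$, all integers $1\le k\le\eps^{-2}$ and all $\Theta>0$,
$$\prob\big(g(Z_L)\ge Ck^{-1/2}g(Q)+Ck\Theta\big)\le e^{-\Theta}.$$
\end{lemma}

\begin{proof}
Mark each vertex $x$ independently with probability $g(x)/k$. Let $\mathcal A_x$ be the increasing event that $x$ is marked and that $\C(x)$ contains a green vertex or more than $k$ vertices. By Theorem \ref{input}(b), $\prob(\mathcal A_x)\le Cg(x)k^{-3/2}$. Let $X$ be the largest number of these events that occur disjointly. The BK inequality gives
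$$\E2^X\le\prod_x(1+\prob(\mathcal A_x))\le\exp\big(Ck^{-3/2}g(Q)\big).$$

A tree with at least $k$ edges is a union of edge-disjoint subtrees with between $k$ and $3k$ edges each. To see this, root the tree and take a deepest vertex with at least $k$ edges below it. Cut off branches at this vertex with between $k$ and $2k$ edges in total, and repeat. Join the final remainder to the last subtree.

Apply this to a spanning tree of each cluster in $Z_L$, leaving trees with fewer than $k$ edges whole. Assign each vertex of $Z_L$ to one subtree containing it. This partitions $Z_L$ into sets $P$ of size at most $4k$, and $X$ is at least the number of these sets that contain a mark. Averaging over the marks only,
$$\E[2^X\mid\text{edges and colors}]\ge\prod_P\big(2-e^{-g(P)/k}\big)\ge e^{c\,g(Z_L)/k}$$
for an absolute constant $c>0$. Markov's inequality completes the proof.
\end{proof}

\subsection{Bounds on the density}

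\begin{definition}
Given a constant $C_0$, a set $Z\subset Q$ is \emph{regular} if
$$\av{\mu_Z}\le C_0,\qquad \|D^{20}\mu_Z\|_{5/2}^{5/2}\le C_0\kappa_m^{-3/2},\qquad \|E_I\mu_Z\|_{5/2}\le C_0\quad\text{for all }I\in\I .$$
\end{definition}

Subsets of a regular set are regular.

\begin{proposition}[Regularity]\label{reg}
For all $H$ and $L$ there is $C_0=C_0(H,L,\kappa)$, not depending on $\I$, such that $Z_L$ is regular with probability at least $1-e^{-H\eps^3V}$.
\end{proposition}

\begin{proof}
Write $Z=Z_L$. Lemma \ref{expmom} with $g=1$ and $k=\lfloor\eps^{-2}\rfloor$ shows that $|Z|\le C'\eps V$ outside an event of probability $\frac12e^{-H\eps^3V}$. We work on this event.

Let $f=D^{20}\one_Z$. We first approximate the level sets of $f$ by sets from a small family. Form $Z'\subset Z$ by keeping each vertex with probability $m^{-4}$, and put $f'=m^4D^{20}\one_{Z'}$. The entries of $D^{20}$ are at most $D^{20}(0,0)\le Cm^{-10}$. By Chernoff's bound, for each $y$,
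$$\prob\big(|f'(y)-f(y)|>\tfrac14(f(y)+1/m)\big)\le2e^{-cm^5}.$$
Hence there is a set $Z'$ with $|Z'|\le3C'\eps V/m^4$ for which none of these $V$ events occurs. For $t\ge1/m$, the set $W=\{f'\ge2t\}$ then satisfies
$$\{f\ge4t\}\subset W\subset\{f\ge t\}.$$

Let $\mathcal F$ be the deterministic family of all functions $D^{20}\one_W$ arising from a set $Z'\subset Q$ with $|Z'|\le3C'\eps V/m^4$ and a dyadic $t\in[1/m,1]$. If $\kappa>0$, add to $\mathcal F$ the indicators of all unions of $I$-blocks, for $I\in\I$. Then $\log|\mathcal F|=o(\eps V/m^2)$. Put $\Theta=(H(\kappa+1)^2+1)\eps V/m^2$. By Lemma \ref{expmom}, outside an event of probability $\frac12e^{-H\eps^3V}$,
$$g(Z)\le Ck^{-1/2}g(Q)+Ck\Theta\qquad\text{for all }g\in\mathcal F,\ k\le\min(m^2,\eps^{-2}).$$

Let $t\ge C_1/m$ be dyadic, with $C_1$ a large constant. Take $k=\lceil(2C/t)^2\rceil$ and $g=D^{20}\one_W$. Since $g(Z)=f(W)\ge t|W|$ and $g(Q)=|W|$, we get $|W|\le C\Theta t^{-3}$. Summing over dyadic $t$,
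$$\sum_yf(y)^{5/2}\le Cm^{-3/2}|Z|+C\Theta m^{1/2}\le C\eps Vm^{-3/2}.$$
This is the second requirement. If $\kappa>0$, the same argument with $f=E_I\one_Z$, $W=\{f\ge t\}$ and $g=\one_W$ gives the third. If $\kappa=0$, the third requirement is the same as the first.
\end{proof}

\subsection{Fourier estimates}
Define a seminorm by
$$N(g)^2=\sum_S|\hat D(S)|\,\hat R(S)\,\hat g(S)^2 .$$
By \eqref{TR},
\begin{equation}\label{CS}
|\av{g,DTh}|\le2N(g)N(h),\qquad\|DTg\|_2\le2N(g).
\end{equation}

\begin{lemma}\label{fourier}
Let $Z$ be regular and let $|g|\le\mu_Z$. The following bounds hold uniformly in $Z$ and $g$.
\begin{enumerate}
\item[(a)] $N(g)^2\le C\|g\|_1^{1/3}+o(1)$.
\item[(b)] For a fixed number of disjoint sets $F_l\subset Z$ we have $\sum_lN(\mu_{F_l})^2\le C+o(1)$. There is $\delta=\delta(K)>0$ such that the sum is at most $1/K+o(1)$ if $|F_l|\le\delta\eps V$ for all $l$.
\item[(c)] $|\I|^{-1}\sum_{I\in\I}N(g-E_Ig)^2\le CK\nu^{-1/2}+o(1)$.
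\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=D^{20}|g|$. Regularity gives $\|f\|_2^2\le C\|g\|_1^{1/3}/\kappa_m$ and $\|g\|_2^2\le C/\eps$.

If $|\hat D(S)|\le\frac12$, then $\hat R(S)\le2K\eps$. By H\"older's inequality, these frequencies contribute to $N(g)^2$ at most
$$2K\eps\sum_S|\hat D(S)|\hat g(S)^2\le2K\eps\,(\|g\|_2^2)^{39/40}(\|f\|_2^2)^{1/40}\le CKm^{-1/40}.$$
At all other frequencies, $|\hat g(S)|$ is at most $2^{20}$ times the absolute value of the corresponding coefficient of $D^{20}g$. It follows that
\begin{equation}\label{Nall}
N(g)^2\le C\|f\|_2^2+o(1).
\end{equation}
Fix $J\ge1$. By \eqref{TR}, the frequencies with $|S|>J$ contribute at most
\begin{equation}\label{high}
CK\kappa_m\|f\|_2^2/J+o(1).
\end{equation}
By \eqref{TR} and Bonami's inequality, those with $1\le|S|\le J$ contribute at most
\begin{equation}\label{low}
C2^J\min(1,K\kappa_m)\,\|f\|_1^{2/3}\|f\|_2^{4/3}.
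\end{equation}

Suppose that $\kappa=0$. Then \eqref{high} is at most $CK/J+o(1)$, and \eqref{low} is $O(\kappa_m^{1/3})=o(1)$. As $J$ is arbitrary, $N(g-\av g)=o(1)$ and $N(g)^2=\av g^2+o(1)$. This gives all three claims.

Suppose that $\kappa>0$. Then (a) follows from \eqref{Nall}. For (b), the functions $f_l=D^{20}\mu_{F_l}$ are non-negative, so $\sum_l\|f_l\|_2^2\le\|D^{20}\mu_Z\|_2^2\le C$. With \eqref{Nall}, this gives the first bound. If $|F_l|\le\delta\eps V$ for all $l$, then $\sum_l\|f_l\|_1^2\le C\delta$. By \eqref{high}, \eqref{low} and H\"older's inequality,
$$\sum_lN(\mu_{F_l})^2\le CK/J+C2^J\delta^{1/3}+C\delta+o(1).$$
Choose $J$ large and then $\delta$ small. For (c), note that $g-E_Ig$ retains the frequencies $S$ that meet $I$, and that $S$ meets at most $|S|$ members of $\I$. The average is thus at most $JN(g)^2/\nu+CK/J+o(1)$. Take $J=\sqrt\nu$.
\end{proof}

\section{The exploration process}\label{explore}

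\subsection{Runs and their drift}
We allow edge probabilities slightly below $p$, as these are needed for the lower bound on the probability. Fix non-negative functions $u$ and $r$ on $\{0,1\}^j$, and take $K>\max u$. A \emph{run} with parameters $(u,r)$ starts from a set $U_0$ of discovered vertices and a list of distinct vertices of $Q$. It explores a fresh percolation on $Q\setminus U_0$, in which the edge $xy$ is open with probability
\begin{equation}\label{tilt}
p\big(1-\eps\,\bar u(xy)\big),\qquad\bar u(xy)=\tfrac12(u(x)+u(y)).
\end{equation}
We write this percolation as the union of a $p_s$-percolation and independent \emph{sprinkled} edges. The probability $q_{xy}$ that $xy$ is sprinkled satisfies
$$mq_{xy}=\eps\big(K+1-\bar u(xy)+o(1)\big).$$

Let $U_t$ be the set discovered after step $t$. A vertex of $U_t\setminus U_0$ is \emph{waiting} until it has been processed. There are two kinds of steps.
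\begin{itemize}
\item \emph{Vertex step.} If some vertex is waiting, process the first such vertex $x_t$. Reveal the sprinkled edges from $x_t$ to $Q\setminus U_{t-1}$, and discover the $p_s$-clusters of their endpoints.
\item \emph{Root step.} Otherwise, test the next vertex $v$ on the list. It is green with probability $\eps^2r(v)$. If it is green and undiscovered, discover its $p_s$-cluster.
\end{itemize}
A run ends at a stopping time at which no vertex is waiting. The set $A$ that it has discovered is then a union of clusters. Let $B_t=U_t\setminus U_{t-1}$, and let $\mm_t(g)$ and $\vv_t(g)$ be the conditional expectations of $g(B_t)$ and $g(B_t)^2$ given the past. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, for predictable functions $g_t\ge0$ and $\theta>0$ the process
\begin{equation}\label{super}
\exp\sum_{t\le t'}\Big(\theta\big(\mm_t(g_t)-g_t(B_t)\big)-\frac{\theta^2}2\vv_t(g_t)\Big)
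\end{equation}
is a supermartingale in $t'$.

Now perform a fixed number $n$ of runs with parameters $(u_i,r_i)$. The first starts from $\emptyset$, and each later one starts from the set discovered so far. Let $A_i$ be the set discovered by run $i$, let $X_i$ be the set of vertices it tests, and put $Z=A_1\cup\dots\cup A_n$.

\begin{proposition}[The drift]\label{drift}
Fix $H$ and $C_0$. Outside an event of probability $e^{-H\eps^3V}$, if $Z$ is regular then there is $I\in\I$ with the following properties. Put $\sigma_i=RE_I\mu_{A_i}$ and define $b_i$ by \eqref{bdef}. For each $i$ and each $I$-measurable $g\colon Q\to[0,1]$, with sums taken over the steps of run $i$:
\begin{enumerate}
\item[(a)] $\|\sigma_i-E_I\mu_{A_i}\|_2\le\xi$;
\item[(b)] $\displaystyle\frac K{\eps V}\sum_t\big(\mm_t(g)-g(B_t)\big)=\av{g,b_i-u_i\sigma_i}+\av{Tg,r_i\one_{X_i}}+O(\xi)$;
\item[(c)] if $u_i=0$, then $\displaystyle\frac{K^2\eps}V\sum_t\vv_t(g)\le\av{g^2,\sigma_i}+\xi$.
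\end{enumerate}
\end{proposition}

In the next two subsections we consider one of these runs and drop the index $i$.

\subsection{Conditional means}
Let $\tau^U(x,y)$ be the probability that $x$ and $y$ are joined by a $p_s$-open path with no vertex in $U$. Put
$$\tau'=\tau-\Id,\qquad \Gamma(x,y)=\tau(x,y)\cdot(\tau\tau')(x,y).$$
The kernel $\Gamma$ is translation invariant. Its row sum is at most $(\tau\tau\tau)(0,0)-1$, which is $o(1)$ by Theorem \ref{input}(a).

\begin{lemma}[Removing a set]\label{remove}
Let $\beta\in(0,1)$ and $U'\subset U$, and suppose that $\tau'\one_{U'}\le\beta$ on $U'$. For $g\colon Q\to[0,1]$,
$$0\le\tau^Ug-\tau g+\tau(\one_U\,\tau g)\le\chi\,\tau\big(2\beta\one_U+\one_{U\setminus U'}+\Gamma\one_U\big).$$
\end{lemma}

\begin{proof}
By the BK inequality,
\begin{equation}\label{BK}
\tau(x,y)-\tau^U(x,y)\le\sum_{z\in U}\tau(x,z)\tau(z,y).
\end{equation}
The middle expression in the lemma is therefore a non-negative kernel applied to $g$. It remains to prove the upper bound for $g=1$.

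Fix $v$ and delete the vertices of $U'$ one at a time. Let $G$ be the graph just before $z\in U'$ is deleted, and let $\mathcal K$ be the cluster of $v$ in $G\setminus\{z\}$, which is empty if $v$ is not in that graph. The edges touching $\mathcal K$ determine whether $v\lr z$ in $G$. If so, deleting $z$ separates $v$ from the cluster of $z$ in $G\setminus\mathcal K$. By \eqref{BK}, that cluster has conditional expected size at least $\chi(1-\beta-\tau'\one_{\mathcal K}(z))$. By the tree-graph bound,
$$\E\big[\one_{\{v\lr z\}}\,\tau'\one_{\mathcal K}(z)\big]\le(\tau\Gamma)(v,z).$$
Also, by \eqref{BK}, the probability that $v\lr z$ in $G$ is at least $\tau(v,z)-\sum_{z'\in U'}\tau(v,z')\tau'(z',z)$. Summing over $z\in U'$ gives
$$\chi-\tau^U1\ge\chi-\tau^{U'}1\ge\chi\big((1-\beta)^2\tau\one_{U'}-\tau\Gamma\one_{U'}\big),$$
which implies the claim.
\end{proof}

The first order effect of the discovered set is described by the \emph{loss}
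$$\Lambda(w)=\frac1{\eps V}\sum_{\text{vertex steps}}DT(w\mu_{U_{t-1}})(x_t).$$
If $Z$ is regular and $0\le w\le1$, then $0\le\Lambda(w)\le\av{\mu_Z,DT\mu_Z}\le C$ by \eqref{CS} and Lemma \ref{fourier}(a).

\begin{lemma}\label{means}
If $Z$ is regular, then uniformly in $g\colon Q\to[0,1]$,
\begin{align}
\frac K{\eps V}\sum_{\text{\rm vertex steps}}\mm_t(g)&=\av{\mu_A,(K+1-u)DTg}-\Lambda(Tg)+O(\xi),\label{vsum}\\
\frac K{\eps V}\sum_{\text{\rm root steps}}\mm_t(g)&=\av{Tg,r\one_X}+O(\xi).\label{rsum}
\end{align}
\end{lemma}

\begin{proof}
At a vertex step, $\mm_t(g)\le\sum_{y\sim x_t}q_{x_ty}\tau^{U_{t-1}}g(y)$. By considering the event that exactly one sprinkled edge is found, we get the reverse bound up to a factor $1-O(K\eps)$. Moreover, $\bar u(x_ty)=u(x_t)$ for all but $j$ neighbors $y$. Hence
\begin{equation}\label{onestep}
\mm_t(g)=\frac{K+1-u(x_t)}{K\chi}\,D\tau^{U_{t-1}}g(x_t)+o(1).
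\end{equation}

Let $\beta=K^{-1/2}$ and $Z'=\{z\in Z:\tau'\one_Z(z)\le\beta\}$. The BK inequality applied to the first edge of a path gives $\tau'\le mp_sD\tau$ entrywise. Thus
$$\av{\mu_{Z\setminus Z'}}\le\beta^{-1}mp_s\,\chi\eps\,\av{\mu_Z,DT\mu_Z}\le CK^{-1/2}.$$
Insert Lemma \ref{remove}, with $U=U_{t-1}$ and $U'=U\cap Z'$, into \eqref{onestep}, and recall that $K\eps\chi\to1$. The two main terms give the right side of \eqref{vsum}, up to $O(1/K)+o(1)$. The remainder is at most
$$C\av{\mu_Z,DT(2\beta\mu_Z+\mu_{Z\setminus Z'}+\Gamma\mu_Z)}\le CK^{-1/12}+o(1),$$
by \eqref{CS} and Lemma \ref{fourier}(a).

At the root step that tests $v$, we have $\mm_t(g)=\eps^2r(v)\tau^{U_{t-1}}g(v)$. By \eqref{BK}, replacing $\tau^{U_{t-1}}$ by $\tau$ changes the left side of \eqref{rsum} by at most $CK\eps\chi^2|Z|/V\le C/K$. This proves \eqref{rsum}.
\end{proof}

We also record bounds on the second moments. By the tree-graph bound and Jensen's inequality, the $p_s$-cluster $\mathcal K$ of $y$ in any subgraph satisfies $\E g(\mathcal K)^2\le\chi^3T^2(g^2)(y)$. At a vertex step, pairs of distinct sprinkled edges contribute $O((K\eps)^2\chi^3)=o(\chi^2)$. Therefore, for $0\le g\le1$,
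\begin{equation}\label{var}
\vv_t(g)\le\begin{cases}\chi^2\big((1+1/K)\,DT^2(g^2)(x_t)+o(1)\big)&\text{at a vertex step},\\ C\eps^2\chi^3&\text{at a root step}.\end{cases}
\end{equation}

\subsection{The loss in terms of block densities}

\begin{lemma}\label{loss}
Fix $H$, and write $s=E_I\mu_A$ and $\varrho=E_I\mu_{U_0}$. Outside an event of probability $e^{-H\eps^3V}$, if $Z$ is regular then $\|DTs-s\|_2\le\xi$ for all $I\in\I$, and
$$\frac1{|\I|}\sum_{I\in\I}\sup_w\big|\Lambda(w)-\av{w,\varrho s+\tfrac12s^2}\big|\le\xi .$$
The supremum is over $I$-measurable $w\colon Q\to[0,1]$.
\end{lemma}

\begin{proof}
Take $\delta=\delta(K)$ from Lemma \ref{fourier}(b). Divide the run into consecutive windows, each ending after $\lfloor\delta\eps V\rfloor$ vertex steps or at the end of the run. If $Z$ is regular, there are at most $2C_0/\delta+1$ windows. Let $F_l$ be the set processed and $Y_l$ the set discovered in window $l$. Each of the families $(F_l)$ and $(Y_l)$ partitions $A$. Put
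$$\pi_l=DTE_I\mu_{F_l},\qquad y_l=E_I\mu_{Y_l},\qquad\Psi=\sum_l|\pi_l-y_l| .$$

We first show that $\Psi$ is small. Let $g_l$ be $I$-measurable indicator functions. Apply \eqref{super} with $\theta=K\eps^2$, using $g_l$ at the vertex steps of window $l$ and $0$ at root steps. There are $e^{o(\eps^3V)}$ choices of $I$ and $(g_l)$. If $Z$ is regular, then $\theta^2\sum_t\vv_t\le C\eps^3V$ by \eqref{var}. So, outside an event of probability $e^{-H\eps^3V}$, for all these choices,
$$\frac1{\eps V}\sum_l\ \sum_{\text{vertex steps in }l}\big(\mm_t(g_l)-g_l(B_t)\big)\le\frac CK .$$
By \eqref{onestep} and \eqref{BK}, $\mm_t(g_l)\ge DTg_l(x_t)-CK^{-1}(1+DT\mu_Z(x_t))$. It follows that
$$\sum_l\av{g_l,\pi_l-y_l}\le C/K.$$
Take $g_l=\one_{\{\pi_l>y_l\}}$. Since $\sum_l\av{\pi_l}=\sum_l\av{y_l}$, we obtain $\|\Psi\|_1\le C/K$. As $\Psi\le DTs+s$ is bounded in $L^{5/2}$, we get $\|\Psi\|_2\le CK^{-1/6}$. The first claim follows because $|DTs-s|\le\Psi$.

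Let $U^l$ be the set discovered before window $l$ begins. Replacing $U_{t-1}$ by $U^l$ throughout window $l$ changes $\Lambda(w)$ by at most
$$\sum_l\av{\mu_{F_l},DT\mu_{Y_l}}\le2\sum_lN(\mu_{F_l})N(\mu_{Y_l})\le CK^{-1/2}+o(1),$$
by Lemma \ref{fourier}(b). This leaves $\sum_l\av{\mu_{F_l},DT(w\mu_{U^l})}$.

Next replace $\mu_{F_l}$ by $E_I\mu_{F_l}$. By \eqref{CS} and Lemma \ref{fourier}(a), the error is at most $C\sum_lN(\mu_{F_l}-E_I\mu_{F_l})$, uniformly in $w$. The number of windows does not depend on $\nu$, so by Lemma \ref{fourier}(c) the average of this error over $I$ is at most $\xi$. Since $w\pi_l$ is $I$-measurable, we are left with
$$\sum_l\av{w\pi_l,\ \varrho+y_1+\dots+y_{l-1}}.$$
Replacing each $y$ by the corresponding $\pi$ costs at most $\av{DTs,\Psi}\le\xi$, and yields
$$\Big\langle w,\ \varrho\,DTs+\tfrac12(DTs)^2-\tfrac12\sum_l\pi_l^2\Big\rangle .$$
Finally, $\sum_l\|\pi_l\|_2^2\le4/K+o(1)$ by \eqref{CS} and Lemma \ref{fourier}(b), and $\|DTs-s\|_2\le\xi$.
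\end{proof}

\subsection{Proof of Proposition \ref{drift}}
Apply Lemma \ref{loss} to each run, with $H+1$ in place of $H$. Choose $I$ so that the sum of the $n$ suprema is at most its average over $\I$. Fix a run and use the notation of that lemma. The kernels $T$, $DT$ and $R$ differ by $o(1)$, so each of them moves $s$ by at most $\xi$ in $L^2$. This proves (a). The same holds for $\varrho$, by summing over the earlier runs. It also holds for $u$, since
\begin{equation}\label{res}
K(R-\Id)=\kappa_m^{-1}\Delta R .
\end{equation}

The sum of $g(B_t)$ over the run equals $\eps V\av{g,s}$. By Lemmas \ref{means} and \ref{loss}, the left side of (b) is
\begin{equation}\label{almost}
\big\langle g,\ K(DTs-s)+DT((1-u)s)-T(\varrho s+\tfrac12s^2)\big\rangle+\av{Tg,r\one_X}+O(\xi).
\end{equation}
By \eqref{res}, $K(DTs-s)$ differs from $\kappa^{-1}\Delta Rs$ by $o(1)$ in $L^2$.

For a symmetric Markov kernel $P$ we have $V^{-1}\sum_{x,y}P(x,y)(f(x)-f(y))^2=2\av{f,f-Pf}$. By the Cauchy--Schwarz inequality,
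$$\|P(fh)-fh\|_1\le\|f\|_2\big(2\av{h,h-Ph}\big)^{1/2}+\|h\|_2\big(2\av{f,f-Pf}\big)^{1/2}.$$
We may therefore drop the kernels in front of the products in \eqref{almost}, at a cost $O(\xi)$. In these products we may then replace $s$ by $Rs=\sigma_i$ and $\varrho$ by $R\varrho=\rho_{i-1}$. This proves (b).

By \eqref{var}, the left side of (c) is at most $(1+1/K)\av{g^2,DT^2s}+C/K+o(1)$. Since $\|DT^2s-Rs\|_2\le\xi$, part (c) follows. \qed

\section{Proofs of main theorems}\label{proofs}

Let $\mathcal E=\{|\C_1|\le a\eps V\}$. The first two subsections prove Theorem \ref{main} for $\kappa<\infty$.

\subsection{Proof of Theorem \ref{main}: the upper bound}
Let $h>0$, and suppose that $\prob(\mathcal E)\ge e^{-h\eps^3V}$ for infinitely many $m$. We must show that $\Phi_\kappa(a)\le h$.

Choose $L>h+2$. If $\kappa>0$, take $L$ so large that also
\begin{equation}\label{Lchoice}
e^{-\kappa/2}+(h+2)e^\kappa/L\le1 .
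\end{equation}
Let $H=h+1$ and take $C_0$ from Proposition \ref{reg}. Fix a small $\alpha\in(0,\frac14)$, and put $M=\alpha^{-2}$ and $n=\lceil C_0\alpha^{-2}\rceil+1$.

\smallskip\noindent\emph{Step 1: extracting profiles.}
Explore $Z_L$, using $u=0$, $r=L$ and a list of all vertices of $Q$. Split the exploration into runs. Run $i$ ends as soon as no vertex is waiting and either $i\alpha^2\eps V$ vertices have been discovered in total or the list is exhausted. On $\mathcal E$, each run discovers at most $(a+\alpha^2)\eps V$ vertices. If $Z_L$ is regular, then $X_1,\dots,X_n$ partition $Q$.

Apply \eqref{super} with $\theta=K\eps^2$, using in run $i$ an $I$-measurable function $g_i$ with values in $K^{-2}\mathbb Z\cap[0,M]$. There are $e^{o(\eps^3V)}$ choices of $I$ and $(g_i)$. The probability that one of these supermartingales ends above $e^{(h+\alpha)\eps^3V}$ is therefore $o(e^{-h\eps^3V})$. So for infinitely many $m$ there is an outcome in $\mathcal E$ for which this does not happen, $Z_L$ is regular, and the conclusions of Proposition \ref{drift} hold.

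Take $K$, then $\nu$, then $m$ large, and fix such an outcome. We obtain functions $\sigma_i$ on $Q$ with $\av{\sigma_i}\le a+\alpha^2$ and $\|\rho_n\|_{5/2}\le C_0$, such that
\begin{equation}\label{dual}
\sum_i\Big(\av{g_i,b_i}+L\av{Tg_i,\one_{X_i}}-\tfrac12\av{g_i^2,\sigma_i}\Big)\le h+2\alpha
\end{equation}
for all $I$-measurable $g_i\colon Q\to[0,M]$. Indeed, $\|b_i\|_1\le CK$ by \eqref{res}, so rounding $g_i$ to the grid costs only $O(1/K)$.

We use \eqref{dual} twice. First take every $g_i$ equal to $g=\one_{\{\rho_n\le2\}}$. From \eqref{bdef},
\begin{equation}\label{telescope}
b_1+\dots+b_i=\kappa^{-1}\Delta\rho_i+\rho_i-\tfrac12\rho_i^2 ,
\end{equation}
so $\av{g,\sum_ib_i}\ge0$. Also $\frac12\av{g,\rho_n}\le1$. Hence
\begin{equation}\label{covered}
\av{\one_{\{\rho_n\le2\}}}\le(h+2)/L .
\end{equation}
Now discard the empty runs. The remaining $\sigma_i$ are strictly positive, because $R$ has positive entries. Take $g_i=\min(M,(b_i)_+/\sigma_i)$ and put $e_i=(b_i-g_i\sigma_i)_+$. Dropping the non-negative middle term in \eqref{dual} gives
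\begin{equation}\label{approx}
\sum_i\Big(\tfrac12\av{g_i^2,\sigma_i}+M\av{e_i}\Big)\le h+2\alpha .
\end{equation}

\smallskip\noindent\emph{Step 2: removing the errors.}
In this step, implied constants do not depend on $\alpha$. Put
$$z_i=(\Id-\kappa^{-1}\Delta)^{-1}\big(e_i+\alpha\sigma_i\rho_n\one_{\{\rho_n>\alpha^{-1/2}\}}\big)\ge0,\qquad\sigma_i'=(1-\alpha)\sigma_i+z_i ,$$
and let $\rho_i'$ and $b_i'$ correspond to the sequence $(\sigma_i')$. By \eqref{approx},
$$\sum_i\av{z_i}\le(h+1)\alpha^2+\alpha^{5/4}\av{\rho_n^{5/2}}=O(\alpha^{5/4}).$$
Thus $\av{\sigma_i'}<a$ when $\alpha$ is small. Since $\sigma_l'\ge(1-\alpha)\sigma_l$ for all $l$,
$$b_i'\le(1-\alpha)(b_i+\alpha\sigma_i\rho_n)+\kappa^{-1}\Delta z_i+z_i\le(g_i+\alpha^{1/2})(1-\alpha)\sigma_i+2z_i .$$
By the Cauchy--Schwarz inequality and \eqref{approx},
$$\frac12\sum_i\Big\langle\frac{(b_i')_+^2}{\sigma_i'}\Big\rangle\le\frac12\sum_i\av{(g_i+\alpha^{1/2})^2,\sigma_i}+2\sum_i\av{z_i}\le h+O(\alpha^{1/2}).$$

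\smallskip\noindent\emph{Step 3: completing the cover.}
We have $\rho_n'\ge\frac32$ wherever $\rho_n>2$. If $\kappa=0$, this holds everywhere by \eqref{covered}, so $(\sigma_i')$ is an $a$-cover.

If $\kappa>0$, then \eqref{Lchoice} and \eqref{covered} give $\av{e^{\kappa(1-\rho_n')}}\le1$. By the last inequality in \eqref{cube}, the top eigenvalue of $\kappa^{-1}\Delta+1-\rho_n'$ is at most $0$. Let $\phi>0$ be the corresponding eigenfunction, normalized by $\av\phi=a/2$. Append copies of $\phi$ to $(\sigma_i')$ until the sum is at least $1$ everywhere. Each copy has $b\le0$, and so costs nothing.

In both cases $\Phi_\kappa(a)\le h+O(\alpha^{1/2})$. Let $\alpha\to0$. \qed

\subsection{Proof of Theorem \ref{main}: the lower bound}
Fix an $a$-cover $\sigma_1^*,\dots,\sigma_n^*$ on $\{0,1\}^j$, with associated functions $\rho_i^*$ and $b_i^*$. Append the constant $\sigma_{n+1}^*=a/2$, for which $b_{n+1}^*<0$. Fix $\alpha>0$, and put
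$$u_i=(b_i^*)_+/\sigma_i^*+\alpha\quad(i\le n),\qquad u_{n+1}=0,\qquad r_i=u_i\sigma_i^*-b_i^*>0 .$$
Define a measure $\tilde\prob$ on green sets and edge configurations as follows. Perform $n+1$ runs with parameters $(u_i,r_i)$, each testing all vertices of $Q$. After run $i$, keep the states that its percolation gives to the edges touching $A_i$. At the end, open all other edges independently with probability $p$. With every $u_i$ replaced by $0$, this procedure produces $\prob_p$. Neither measure depends on $K$ or $\nu$.

Since $u_i\ge0$, the set $Z$ is stochastically dominated by $Z_L$ with $L=1+\sum_i\max r_i$. So $Z$ is regular whp, and $\tilde\E|Z|\le C\eps V$ by Theorem \ref{input}(b).

\smallskip\noindent\emph{Step 1: the profiles under $\tilde\prob$.}
For an $I$-block $\mathsf b$, consider the martingale
$$W_{\mathsf b}=\sum_t\big(\mm_t(\one_{\mathsf b})-|B_t\cap\mathsf b|\big),$$
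summed over run $i$ and stopped once more than $C_0\eps V$ vertices have been discovered. By \eqref{var},
$$\sum_{\mathsf b}\tilde\E W_{\mathsf b}^2\le\tilde\E\sum_t|B_t|^2\le C\eps V\chi^2 .$$
There are $o(\eps^3V)$ blocks, so the Cauchy--Schwarz inequality gives $\sum_{\mathsf b}\tilde\E|W_{\mathsf b}|=o(\eps V)$. Also $\|Tr_i-r_i\|_2\le\xi$ by \eqref{res}. Proposition \ref{drift}(b) now shows that whp
\begin{equation}\label{eqn}
\|b_i-u_i\sigma_i+r_i\|_1\le\xi\qquad\text{for all }i .
\end{equation}

We deduce by induction that $d=\sigma_i-\sigma_i^*$ satisfies $\|d\|_1\le\xi$. The induction hypothesis and the $L^{5/2}$ bound give $\|\rho_{i-1}-\rho_{i-1}^*\|_2\le\xi$. Let
$$\mathcal H=\kappa^{-1}\Delta+1-u_i-\rho_{i-1}^*-\tfrac12\sigma_i^*,\qquad\text{so that}\qquad\mathcal H\sigma_i^*=-r_i .$$
Subtracting this identity from \eqref{eqn} gives $\mathcal Hd-\frac12\sigma_id=e$, with $\|e\|_1\le\xi$. Since $\operatorname{sgn}(d)\Delta d\le\Delta|d|$, we have $\mathcal H|d|\ge-|e|$. Taking the inner product with $\sigma_i^*$ yields $\av{r_i,|d|}\le\av{\sigma_i^*,|e|}$. As $r_i$ is a fixed positive function, the induction is complete.

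Together with Proposition \ref{drift}(a), this shows that for every function $f$ on $\{0,1\}^j$,
\begin{equation}\label{conv}
\av{f,\mu_{A_i}}\to\av{f,\sigma_i^*}\qquad\text{in $\tilde\prob$-probability.}
\end{equation}
In particular, whp $|A_i|<a\eps V$ for all $i\le n+1$.

The configuration outside $A_1\cup\dots\cup A_n$ is $p$-percolation, independent of the last green set. If its largest cluster has more than $a\eps V$ vertices, then that cluster contains a green vertex of the last run with probability $1-e^{-\Omega(\eps^3V)}$. This would force $|A_{n+1}|>a\eps V$. Hence $\tilde\prob(\mathcal E)\to1$.

\smallskip\noindent\emph{Step 2: the likelihood ratio.}
The logarithm of $d\tilde\prob/d\prob_p$ is a sum over $i$, and over the edges that touch $A_i$ but no earlier set. Reveal these edges one at a time. By \eqref{tilt}, the term of the edge $xy$ has conditional mean $(\frac12+o(1))p\eps^2\bar u_i(xy)^2$ and conditional variance $O(p\eps^2)$. There are at most $m|Z|$ terms. So the sum differs from the sum of the conditional means by a variable with second moment $O(\eps^3V)$.

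All but $j$ of the edges at a vertex $x$ have $\bar u_i=u_i(x)$. By \eqref{conv}, whp under $\tilde\prob$,
$$\log\frac{d\tilde\prob}{d\prob_p}\le\Big(\frac12\sum_i\av{u_i^2,\sigma_i^*}+o(1)\Big)\eps^3V .$$
Since $\tilde\prob(\mathcal E)\to1$, the same expression bounds $-\log\prob_p(\mathcal E)$. Let $\alpha\to0$, and take the infimum over covers. \qed

\subsection{Proof of Theorem \ref{cut}}\label{cutproof}
Fix a large $j$. Call the edges in the first $j$ directions \emph{cross edges}, and call the clusters formed by the other open edges \emph{pieces}. Each piece lies in one of $2^j$ subcubes. By Lemma \ref{expmom} with $L=1$ and $k=\lfloor\eps^{-2}\rfloor$, whp each subcube contains at most $C2^{-j}\eps V$ vertices of $Z_1$. If the largest piece has more than $a\eps V/2$ vertices, then whp it contains a green vertex. Choosing $j$ with $C2^{-j}<a/2$, we find that whp all pieces have at most $a\eps V/2$ vertices.

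Call a piece \emph{large} if it has at least $\eps^{-2}$ vertices, and \emph{small} otherwise. A \emph{chain} of length $\ell$ consists of distinct pieces $P_0,\dots,P_\ell$, with $P_1,\dots,P_{\ell-1}$ small, together with a cross edge joining each consecutive pair. It is \emph{open} if these edges are open. Define:
\begin{itemize}
\item $Y_1$, the number of open chains with $\ell\ge1$ and both ends large;
\item $Y_2$, the total size of the small pieces that end an open chain starting at a large piece;
\item $Y_3$, the number of ordered pairs of vertices joined by an open chain of small pieces, with $\ell\ge0$.
\end{itemize}
Reveal the pieces of a chain in order. Given the earlier ones, each piece is dominated by a $p$-cluster. By \eqref{tail}, it is large with probability at most $C\eps$, and its size truncated at $\eps^{-2}$ has mean at most $C/\eps$. If $C_a$ is large, then $Cjp/\eps\le\frac12$, and summing over $\ell$ gives
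$$\E Y_1\le Cj\eps^2V/m,\qquad\E Y_2\le CjV/m\le a\eps V/200,\qquad\E Y_3\le CV/\eps=o(\eps^2V^2).$$

Let $\mathcal D=\{Y_2\le a\eps V/2,\ Y_3\le(a\eps V)^2\}$. By Markov's inequality, with probability at least $\frac12$ the pieces have three properties. They have at most $a\eps V/2$ vertices each, the conditional probability of $\mathcal D$ is at least $\frac12$, and the conditional mean of $Y_1$ is at most $10\,\E Y_1$. Given such pieces, the event $\mathcal D$ and the events that individual chains are not open are decreasing in the cross edges. Harris's inequality and the bound $1-p^\ell\ge e^{-2p^\ell}$ give
$$\prob(\mathcal D,\ Y_1=0,\ \text{all pieces have at most $a\eps V/2$ vertices})\ge\tfrac14e^{-20\,\E Y_1}.$$
On this event each cluster contains at most one large piece. A cluster with a large piece has at most $a\eps V/2+Y_2$ vertices, and any other cluster has at most $Y_3^{1/2}$. Thus $\mathcal E$ occurs. This proves Theorem \ref{cut}, and with it the case $\kappa=\infty$ of Theorem \ref{main}. \qed

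\subsection{Proof of Theorem \ref{rate}}
\emph{Part (a).} For a cover by constants, put
$$F(y)=\frac12\sum_i\sigma_i\big(y-\tfrac12(\rho_{i-1}+\rho_i)\big)_+^2 ,$$
so that the cost is $F(1)$. For almost every $y\in[0,1]$, the value $F''(y)$ is the point of $\{0,\rho_1,\dots,\rho_n\}$ nearest to $y$. Let $d(y)$ be the distance from $y$ to this set. Then $F'(y)=\frac12(y^2-d(y)^2)$, and
$$F(1)=\frac16-\frac12\int_0^1d(y)^2\,dy .$$
For $t<a/2$, the set $\{y\in[0,1]:d(y)>t\}$ is a union of intervals of length at most $a-2t$. They lie to the right of $t$ and are at least $2t$ apart. Their total length is largest when they are as long and as far to the left as possible, which happens for $\rho_i=ia$. So the infimum is approached by letting every $\sigma_i$ increase to $a$. This proves (a), and also shows that $\Phi_\kappa\le\Phi_0\le\frac16$.

For the remaining parts we use that, for any functions $g_l\ge0$, the cost of a cover is at least
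\begin{equation}\label{test}
\sum_l\big(\av{g_l,b_l}-\tfrac12\av{g_l^2,\sigma_l}\big).
\end{equation}

\emph{Part (b).} Given an $a$-cover, put $y_i=\rho_i\wedge4$, $s_i=\av{y_i}$ and $d_i=y_i-s_i$. Then $0\le s_i-s_{i-1}<a$ and $s_n\ge1$. Let
$$c_i=\big(1-\tfrac12(s_{i-1}+s_i)\big)_+,\qquad c_{n+1}=0,\qquad w_i=c_i-c_{i+1}\ge0 .$$
We have $\sum_iw_i\le1$, and $s_i<2$ whenever $w_i>0$. For these $i$ define
$$h_i=\frac{4-y_i}{4-s_i}=1-\frac{d_i}{4-s_i}\ge0,\qquad\text{and let}\qquad g_l=\sum_{i\ge l}w_ih_i .$$
The function $h_i$ vanishes where $\rho_i\ne y_i$. By \eqref{telescope}, the expression \eqref{test} therefore equals
$$\kappa^{-1}\sum_iw_i\av{h_i,\Delta\rho_i}+\sum_iw_i\av{h_i,y_i-\tfrac12y_i^2}-\frac12\sum_{i,i'}w_iw_{i'}\av{h_ih_{i'},y_{i\wedge i'}}.$$
By \eqref{flux}, the first term is at least $(2\kappa)^{-1}\sum_iw_i\|d_i\|_2^2$.

The other inner products are averages of polynomials in the $d_i$, with absolutely bounded coefficients. Their linear terms have mean zero, and $|d_i|\le4$. So the last two terms differ from their value at $d\equiv0$ by at most $C\sum_iw_i\|d_i\|_2^2$, with $C$ absolute. That value is $\frac12\sum_l(s_l-s_{l-1})c_l^2$. This is the cost of a cover by constants, and so is at least $\Phi_0(a)$. Thus (b) holds with $\kappa_0=1/(2C)$.

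\emph{Part (c).} The upper bound follows from $\Phi_\kappa\le\frac16$ and from Theorems \ref{main} and \ref{cut} with $\eps=\kappa/m$. For the lower bound we may assume that $\kappa>0$. Put $\beta=(2-a)/4$ and $t=a+2\beta$, so that $t>1$ and $1-t/2=\beta$.

Given an $a$-cover, let $i$ be the first index for which $y=\rho_i\wedge t$ has $\av y\ge\beta$. Then $\av y\le t-\beta$. Use \eqref{test} with $g_l=\frac\beta2(t-y)$ for $l\le i$ and $g_l=0$ for $l>i$. By \eqref{telescope} and \eqref{flux}, the cost is at least
$$\frac\beta2\Big(\frac2\kappa\Var y+\frac\beta2\av{y(t-y)}\Big).$$
Since $\Var y+\av{y(t-y)}=\av y(t-\av y)\ge\beta^2$, we conclude that $\Phi_\kappa(a)\ge\frac12\beta^3\min(2/\kappa,\beta/2)$. \qed

\section{Open problems}\label{open}
\begin{enumerate}
\item Show that Theorem \ref{cut} is sharp, that is, $\prob_p(|\C_1|\le a\eps V)\le\exp(-c\eps^2V/m)$ when $a<2$ and $1/m\ll\eps\ll1$. Theorem \ref{rate}(c) gives this order when $m\eps$ is a large constant. Our errors are $o(\eps^3V)$, which is too large once $m\eps\to\infty$.
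\item Find the largest $\kappa$ for which $\Phi_\kappa(a)=\Phi_0(a)$, and the optimal covers beyond it. Is the infimum in Definition \ref{def} attained on a cube of finite dimension?
\end{enumerate}

\end{document}
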